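\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tp}{\textup{tp}}
\newcommand{\stp}{\textup{stp}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\dom}{\textup{dom}}
\newcommand{\EM}{\textup{EM}}
\newcommand{\ind}{\mathop{\vphantom{|}\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Why does the Schr\"oder-Bernstein property\\ imply classifiability?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodrick showed that if elementarily bi-embeddable models of a countable complete theory are always isomorphic, then the theory is superstable, has NDOP and NOTOP, and has no nomadic types. We give a short proof, valid for languages of any size. Order properties are handled by one application of Fodor's lemma. Nomadic types are handled by counting types over a small set, with no use of regular types or their dimension theory.
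\end{abstract}

\section{Background and summary of results}

The subject of this note is the following condition on a complete first-order theory $T$.

\begin{definition}
Two models are \emph{bi-embeddable} if each has an elementary embedding into the other. $T$ has the \emph{Schr\"oder-Bernstein property}, or \emph{SB~property}, if bi-embeddable models of $T$ are always isomorphic.
\end{definition}

Nurmagambetov \cite{nur} proved that the $\omega$-stable theories with this property are exactly the nonmultidimensional ones. Goodrick \cite{goodrick} found necessary conditions for arbitrary theories. Our purpose is to give a simpler proof of his main theorem:

\begin{thm}
(Corollary~\ref{main}) Suppose that $T$ has the SB~property. Then $T$ is superstable and has NDOP and NOTOP; so if $T$ is countable, it is classifiable. Moreover, $T$ has no \emph{nomadic} type: there are no $M\models T$, nonalgebraic $p\in S(M)$ and $f\in\Aut(M)$ such that the types $f^i(p)$, $i<\omega$, are pairwise orthogonal.
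\end{thm}

(A realized type is orthogonal to everything, so ``nonalgebraic'' is needed. It is tacit in \cite{goodrick} and explicit in \cite{GL2}.)

We keep the division of \cite{goodrick} into three cases. In two of them the shorter argument also gives more than the corresponding theorem there.

\begin{thm}
(Theorem~\ref{order}) If $T$ has the $L_{\infty,\omega}$ order property, then in every sufficiently large regular cardinal $\lambda$ it has $2^\lambda$ pairwise bi-embeddable, pairwise nonisomorphic models.
\end{thm}

In \cite{goodrick} this is shown for cofinally many $\lambda$ by adapting Theorem~VIII.3.2 of \cite{shelah}. That proof needs contradictory and strongly contradictory orders, lemmas about them from Shelah's appendix, and a count of almost disjoint families. The recent paper \cite{BCG} still relies on that construction. We need none of these tools. We use sums of copies of $\omega^*$ and $\omega_1^*$, for which bi-embeddability is immediate, and we compare their Ehrenfeucht-Mostowski models directly. Such orders, and the method of comparing models at a point of a stationary set, are familiar from Shelah's many-models theorem at regular cardinals; see \cite[Section~5.3]{marker}.

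The second case, where $T$ is stable but not superstable, is Theorem~\ref{strict}. The idea of extending a saturated model to an unsaturated one of the same size is Goodrick's; he credits Harrington with a simplification of his argument. We replace his $f$-constructible models by a countable chain, the usual device for making a union of models unsaturated (compare \cite{AG}).

\begin{thm}
(Theorem~\ref{nomad}) If $T$ is stable and has a nomadic type, then for every $\kappa$ it has arbitrarily large families of pairwise bi-embeddable, pairwise nonisomorphic $\kappa$-saturated models.
\end{thm}

The proofs in \cite{goodrick} and \cite[Theorem~4.8]{GL1} work with a regular nomadic type and give countably infinite families. (A remark in \cite{goodrick}, attributed to Hart, says that regularity can be dropped.) To tell the models apart they determine the dimension of every conjugate of the type, according to its nonorthogonality class. Our models are a variant of theirs, but we compute just one dimension in each, and then observe that no single model can exhibit many different dimensions. To our knowledge this counting argument is new here.

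Section~2 shows the three constructions in their simplest instances. Section~3 treats order properties and Section~4 treats stable theories. No result of \cite{goodrick} is used. Beyond basic model theory and forking calculus, we quote the Erd\H{o}s-Rado method for extracting indiscernibles, elementary facts on stationary sets, and, for NDOP only, two standard facts on orthogonality.

Throughout, $T$ is a complete theory with infinite models in a language $L$ of any size, and we work in a monster model $\mathfrak C$. Tuples are finite unless we say otherwise.

\section{Three examples}

These standard examples are only for orientation.

\begin{example}
The dense orders $\mathbb R$ and $\mathbb R\setminus\{0\}$ are bi-embeddable, and only the second has a gap. In Section~3 we choose gaps that remain visible after passing to Skolem hulls.
\end{example}

\begin{example}
Suppose $\lambda^{\aleph_0}=\lambda$. On $\lambda^\omega\times\lambda$, let $E_n$ relate two pairs when their sequences agree in the first $n$ places. This structure is saturated. Deleting all pairs with one given sequence leaves a model that is bi-embeddable with it but is not $\aleph_1$-saturated.
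\end{example}

\begin{example}
For infinite $\mu<\lambda$, let $N_\mu$ be an equivalence relation with classes $C_0,C_1,\ldots$, where $|C_0|=\mu$ and the other classes have size $\lambda$. Moving each $C_i$ into $C_{i+1}$ embeds any of these models into any other. The cardinal $\mu$ occurs as the size of a class in $N_\mu$, and few other cardinals do. This is the pattern of Section~\ref{nomads}.
\end{example}

\section{Order properties and the SB~property}

\begin{definition}
$T$ has the \emph{$L_{\infty,\omega}$ order property} if there is an $L_{\infty,\omega}$ formula $\psi(x,y)$ such that, for every ordinal $\gamma$, some model of $T$ contains tuples $\langle c_i:i<\gamma\rangle$ for which $\psi(c_i,c_j)$ holds exactly when $i<j$.
\end{definition}

Instability is the case where $\psi$ is first-order. OTOP gives such a $\psi$ of the form $\exists z\bigwedge p(x,y,z)$, with $p$ a type.

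For the rest of this section fix such a $\psi$, and a cardinal $\theta\geq|T|+\aleph_1$ that bounds the number of its subformulas. The following construction goes back to Morley \cite{morley}.

\begin{fact}\label{EM}
There is a language $L^*\supseteq L$ of size at most $\theta$ and, for each infinite linear order $I$, an $L^*$-structure generated by tuples $\langle a_s:s\in I\rangle$, whose $L$-reduct $\EM(I)$ is a model of $T$, with the following properties. Here $\sigma,\tau$ are tuples of $L^*$-terms, and $\sigma(\bar s)$ abbreviates $\sigma(a_{s_1},\ldots,a_{s_n})$.
\begin{enumerate}
\item $\EM(I)\models\psi(a_s,a_t)$ if and only if $s<t$.
\item Whether $\EM(I)\models\psi(\sigma(\bar s),\tau(\bar t))$ depends only on $\sigma$, $\tau$ and the order type of $\bar s\bar t$.
\item If $I$ embeds into $J$, then $\EM(I)$ embeds elementarily into $\EM(J)$.
\end{enumerate}
\end{fact}

\begin{proof}
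Take a model with a $\psi$-ordered sequence $\langle c_i\rangle$ of length $\beth_{(2^\theta)^+}$. Expand it to $M^*$ by a predicate $R_\varphi$ for each subformula $\varphi$ of $\psi$, and then by Skolem functions. By the Erd\H{o}s-Rado theorem \cite[Lemma~7.2.12]{TZ}, there is an indiscernible sequence each of whose finite increasing subsequences has the $L^*$-type of an increasing subsequence of $\langle c_i\rangle$. Stretch it to order type $I$ and take the Skolem hull.

Every tuple in the hull has the $L^*$-type of a tuple in $M^*$. By induction on $\varphi$, it follows that $R_\varphi$ defines $\varphi$ in the hull: elementary equivalence handles the first-order steps, and the preceding sentence handles infinite conjunctions. Now 1--3 follow from the choice of the indiscernibles.
\end{proof}

Every tuple of $\EM(I)$ can be written as $\sigma(\bar s)$ with $\bar s$ finite and increasing. We call $\bar s$ a \emph{support} of the tuple.

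Fix a regular $\lambda>\theta$. For a set $S$ of limit ordinals below $\lambda$, let
\[
I_S=\sum_{\alpha<\lambda}B_\alpha,\qquad
B_\alpha\cong\begin{cases}\omega^*&\text{if }\alpha\in S,\\ \omega_1^*&\text{if }\alpha\notin S,\end{cases}
\]
where ${}^*$ reverses an order. The points of $B_\alpha$ are said to have \emph{level} $\alpha$. Any $I_S$ embeds into any $I_{S'}$, by sending level $\alpha$ into level $\alpha+1$. Hence the models $\EM(I_S)$, which have size $\lambda$, are pairwise bi-embeddable.

\begin{lem}\label{gap}
If $S\setminus S'$ is stationary, then $\EM(I_S)\not\cong\EM(I_{S'})$.
\end{lem}

\begin{proof}
Suppose $h:\EM(I_S)\to\EM(I_{S'})$ is an isomorphism. Note that $h$ preserves $\psi$. For each $\alpha<\lambda$ pick $s_\alpha\in I_S$ of level $\alpha$, and write
\[
c_\alpha=h(a_{s_\alpha})=\sigma_\alpha(\bar r_\alpha,\bar t_\alpha),
\]
where $\bar r_\alpha$ is the part of the support of level less than $\alpha$ and $\bar t_\alpha$ is the rest. By Fodor's lemma, the levels of the $\bar r_\alpha$ have a common bound below $\lambda$ for stationarily many $\alpha$. There are fewer than $\lambda$ terms, and fewer than $\lambda$ points below that bound. So on some unbounded $W\subseteq\lambda$ we have $\sigma_\alpha=\sigma$, $\bar r_\alpha=\bar r$, and $\bar t_\alpha$ of a fixed length $k$.

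Choose $\delta\in S\setminus S'$ such that $W\cap\delta$ is unbounded in $\delta$ and, for every $\alpha<\delta$, all points of $\bar t_\alpha$ have level less than $\delta$. This is possible because these two conditions hold on a club. Let $u_0>u_1>\cdots$ list level $\delta$ of $I_S$, put $d_n=h(a_{u_n})$, and fix a support for each $d_n$. Only countably many points occur in these supports, while level $\delta$ of $I_{S'}$ has type $\omega_1^*$. So that level contains an increasing $k$-tuple $\bar t$ lying below all those points whose level is at least $\delta$. Put $b=\sigma(\bar r,\bar t)$.

Let $c$ be any $c_\beta$ with $\beta<\delta$, or any $d_n$. Each point of the support of $c$ either has level less than $\delta$ or lies above $\bar t$. Thus, for all large $\alpha\in W\cap\delta$, the tuples $\bar r\bar t_\alpha$ and $\bar r\bar t$ have the same order type over this support, and so $\psi(c,b)\leftrightarrow\psi(c,c_\alpha)$. Since $s_\beta<s_\alpha<u_n$ whenever $\beta<\alpha<\delta$, we conclude that
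\[
\psi(c_\beta,b)\ \text{ for all }\beta<\delta,\qquad \neg\psi(d_n,b)\ \text{ for all }n<\omega.
\]
But $h^{-1}(b)$ has a finite support in $I_S$, which misses the interval $[s_\beta,u_n]$ once $\beta<\delta$ and $n$ are large enough. For such $\beta$ and $n$, Fact~\ref{EM}(2) gives $\psi(c_\beta,b)\leftrightarrow\psi(d_n,b)$, a contradiction.
\end{proof}

\begin{thm}\label{order}
If $T$ has the $L_{\infty,\omega}$ order property, then the SB~property fails. Indeed, for every regular $\lambda>\theta$, there are $2^\lambda$ pairwise bi-embeddable, pairwise nonisomorphic models of $T$ of size $\lambda$.
\end{thm}

\begin{proof}
For the first statement, apply Lemma~\ref{gap} with $S$ the set of all limit ordinals below $\lambda$ and $S'=\emptyset$. For the second, take $\lambda$ pairwise disjoint stationary sets of limit ordinals (see \cite[Section~II.6]{kunen}), and let $S$ range over the unions of subfamilies. For any two distinct such unions, one of the two differences is stationary.
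\end{proof}

\section{Stable theories and the SB~property}

In this section $T$ is stable.

\subsection{Strictly stable theories}

Recall that $T$ fails to be superstable exactly when there is a chain $p_0\subseteq p_1\subseteq\cdots$ of complete types in which each $p_{n+1}$ forks over $\dom(p_n)$.

\begin{thm}\label{strict}
If $T$ is stable but not superstable, then the SB~property fails.
\end{thm}

\begin{proof}
Since forking equals dividing, such a chain yields a consistent set $\{\varphi_n(x,a_n):n<\omega\}$ in which each $\varphi_n(x,a_n)$ divides over $a_{<n}$. The cardinal $\lambda=(2^{|T|})^+$ is regular and $T$ is $\lambda$-stable, so $T$ has a saturated model $M_0$ of size $\lambda$.

We choose models $M_0\prec M_1\prec\cdots$ of size $\lambda$ and tuples $b_n\in M_{n+1}$ such that $\tp(b_{\leq n})=\tp(a_{\leq n})$ and $\varphi_n(x,b_n)$ has no solution in $M_n$. Given $M_n$ and $b_{<n}$, dividing and compactness provide $k<\omega$ and $\lambda^+$ tuples $b$ with $\tp(b_{<n}b)=\tp(a_{\leq n})$ for which the formulas $\varphi_n(x,b)$ are $k$-inconsistent. Each tuple of $M_n$ satisfies fewer than $k$ of these formulas. So one of them has no solution in $M_n$, and we let $b_n$ be its parameter.

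The union $N$ of the chain omits the consistent countable set $\{\varphi_n(x,b_n):n<\omega\}$, so $N\not\cong M_0$. But $M_0\prec N$, and $N$ embeds elementarily into $M_0$ because $M_0$ is saturated and $|N|=\lambda$.
\end{proof}

\subsection{Nomadic types}\label{nomads}

For a stationary type $p$, we write $p|B$ for its nonforking extension to $B$. Stationary types $p,q$ are \emph{orthogonal}, written $p\perp q$, if for every $B$ containing their domains, any realizations of $p|B$ and $q|B$ are independent over $B$.

Given a cardinal $\nu\geq|T|$, call a set or a possibly infinite tuple \emph{small} if its size is at most $\nu$. Call the type of a small tuple over a set \emph{isolated} if it is implied by a small subset of its formulas. We need Shelah's prime models for this notion \cite[Sections~IV.2--IV.3]{shelah}, and include the standard proof for convenience.

\begin{fact}\label{prime}
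Every set $A$ is contained in a $\nu^+$-saturated model $N$ such that, for every small tuple $d$ from $N$:
\begin{enumerate}
\item $\tp(d/A)$ is isolated;
\item every elementary map from $A\cup d$ into a $\nu^+$-saturated model $N'$ extends to an elementary embedding of $N$ into $N'$.
\end{enumerate}
\end{fact}

\begin{proof}
Any small consistent set of formulas in $x$ over a set $B$ extends to an isolated complete type over $B$. Indeed, for each $\varphi(x,y)$, some consistent extension by finitely many formulas decides all instances of $\varphi$ over $B$; otherwise we could build an infinite binary tree of instances, contradicting stability. Do this for the $|T|$ formulas $\varphi$ in turn.

We can therefore build a $\nu^+$-saturated model $N=A\cup\{c_\xi:\xi<\zeta\}$ in which each $c_\xi$ has isolated type over $A_\xi=A\cup\{c_\eta:\eta<\xi\}$. (Use $\nu^+$ rounds, each realizing all $1$-types over small subsets of what was built before.)

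For small $a,b$, the type $\tp(ab/B)$ is isolated if and only if $\tp(a/B)$ and $\tp(b/Ba)$ are. By induction on $\eta\geq\xi$, every small tuple from $A_\eta$ has isolated type over $A_\xi$. At limit steps it suffices to consider finite subtuples. At the step adding $c_\eta$, enlarge the part of the tuple in $A_\eta$ to include the parameters isolating $\tp(c_\eta/A_\eta)$. Taking $\xi=0$ gives 1. Also $\tp(dc_\xi/A_\xi)$ is isolated for every $\xi$, and hence so is $\tp(c_\xi/A_\xi d)$. So a map as in 2 can be extended to each $c_\xi$ in turn.
\end{proof}

\begin{thm}\label{nomad}
If $T$ is stable and has a nomadic type, then the SB~property fails. Indeed, for all cardinals $\kappa$ and $\chi$, there are $\chi$ pairwise bi-embeddable, pairwise nonisomorphic $\kappa$-saturated models of $T$.
\end{thm}

\begin{proof}
Let $p\in S(M)$ be nomadic, as witnessed by $f\in\Aut(M)$. Put $\nu=|M|+|T|+\kappa$. We may assume $\chi>2^\nu$. Choose $\lambda$ so that there are $\chi$ cardinals strictly between $\nu$ and $\lambda$, and let $\mu$ range over them.

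Take an array $\langle b^i_\alpha:i<\omega,\ \alpha<\lambda\rangle$, independent over $M$, whose $i$th row consists of realizations of $f^i(p)$. Let
\[
I_\mu=\{b^0_\alpha:\alpha<\mu\},\qquad
A_\mu=M\cup I_\mu\cup\{b^i_\alpha:0<i<\omega,\ \alpha<\lambda\},
\]
and let $N_\mu\supseteq A_\mu$ be given by Fact~\ref{prime}. Types over $M$ are stationary. So permuting the entries within each row is elementary over $M$, and the map that extends $f$ by $b^i_\alpha\mapsto b^{i+1}_\alpha$ is elementary. The latter sends any $A_\mu$ into any $A_{\mu'}$. By Fact~\ref{prime}(2), the models $N_\mu$ are pairwise bi-embeddable.

For an elementary embedding $e:M\to N$, let $\dim(e,N)$ be the supremum of the sizes of the sets of realizations of $e(p)$ in $N$ that are independent over $e(M)$. Let $D(N)$ be the set of cardinals $\dim(e,N)$, as $e$ varies. It depends only on the isomorphism type of $N$.

\begin{claim}\label{occurs}
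$\mu\in D(N_\mu)$.
\end{claim}

\begin{proof}
Let $e$ be the inclusion. The set $I_\mu$ shows that $\dim(e,N_\mu)\geq\mu$. Suppose $N_\mu$ contains a set $J$ of $\mu^+$ realizations of $p$, independent over $M$. By local character, $I_\mu\ind_{MJ_0}J$ for some $J_0\subseteq J$ of size at most $\mu$. Any $c\in J\setminus J_0$ then realizes $p|MI_\mu$. Add the tuples $b^i_\alpha$ with $i>0$ to $MI_\mu$ one at a time. Each realizes the nonforking extension of $f^i(p)$ to the set built so far, and $p\perp f^i(p)$. Hence $c$ realizes $p|A_\mu$.

By Fact~\ref{prime}(1), $p|A_\mu$ is implied by $p|B$, where $B$ consists of $M$ and a small set of entries of the array. As $\mu>\nu$, some member of $I_\mu$ is not one of these entries. It realizes $p|B$, and therefore $p|A_\mu$. But it lies in $A_\mu$, and $p$ is nonalgebraic, a contradiction.
\end{proof}

\begin{claim}\label{few}
$|D(N_\mu)|\leq2^\nu$.
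\end{claim}

\begin{proof}
Let $m$ enumerate $M$, and let $C$ be the small set $M\cup\{b^i_\alpha:i<\omega,\ \alpha<\nu\}$. For each elementary $e:M\to N_\mu$, the type $\tp(e(m)/A_\mu)$ is isolated. By permuting the rows of $A_\mu$ internally, we get an elementary permutation $\pi_e$ of $A_\mu$ that moves the isolating parameters into $C$. Then
\[
q_e=\pi_e\bigl(\tp(e(m)/A_\mu)\bigr)
\]
is determined by its restriction to $C$, so there are at most $2^\nu$ possibilities for $q_e$.

Suppose $q_e=q_{e'}$. Then the map that agrees with $\pi_{e'}^{-1}\pi_e$ on $A_\mu$ and sends $e(m)$ to $e'(m)$ is elementary. By Fact~\ref{prime}(2) it extends to an elementary $g:N_\mu\to N_\mu$. Since $g\circ e=e'$, we have $\dim(e,N_\mu)\leq\dim(e',N_\mu)$, and equality follows by symmetry. So $q_e$ determines $\dim(e,N_\mu)$.
\end{proof}

If $N_{\mu'}\cong N_\mu$, then $\mu'\in D(N_\mu)$ by Claim~\ref{occurs}. By Claim~\ref{few}, each isomorphism class therefore contains $N_\mu$ for at most $2^\nu$ values of $\mu$. As $\chi>2^\nu$, there are $\chi$ classes.
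\end{proof}

It remains to deal with DOP. A type is \emph{orthogonal to $\emptyset$} if it is orthogonal to every strong type over $\emptyset$, and $T$ is \emph{multidimensional} if some nonalgebraic type over a model is orthogonal to $\emptyset$.

\begin{fact}\label{orth}
1. (\cite[Lemma~X.2.2]{shelah}) If $T$ is superstable and has DOP, then there are models $M_1,M_2\prec M$ and a nonalgebraic $p\in S(M)$ orthogonal to all types over $M_1$ and over $M_2$. In particular, $T$ is multidimensional.

2. (\cite[Lemma~1.4.3.3]{pillay}) Suppose $p\in S(M)$ is orthogonal to $\emptyset$, and $g\in\Aut(\mathfrak C)$ is such that $g(M)$ is independent from $M$ and has the same strong type. Then $p\perp g(p)$.
\end{fact}

The next observation is also recorded in \cite[Section~3]{GL2}.

\begin{lem}\label{multi}
A stable multidimensional theory has a nomadic type.
\end{lem}

\begin{proof}
Let $p\in S(M)$ be nonalgebraic and orthogonal to $\emptyset$. Take a Morley sequence $\langle m_i:i\in\mathbb Z\rangle$ in $\stp(m_0)$, where $m_0$ enumerates $M$, and take $f\in\Aut(\mathfrak C)$ with $f(m_i)=m_{i+1}$ for all $i$. By Fact~\ref{orth}(2), $p\perp f^i(p)$ for $i>0$, so the types $f^i(p)$ are pairwise orthogonal. By L\"owenheim-Skolem there is a model $M'\supseteq M$ with $f(M')=M'$. Then $p|M'$ is nomadic.
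\end{proof}

The last two sentences of this proof also show that allowing any stationary type and any automorphism of $\mathfrak C$ in the definition of ``nomadic'' would change nothing. We now drop the assumption that $T$ is stable.

\begin{cor}\label{main}
If a complete theory $T$ has the SB~property, then $T$ is superstable and nonmultidimensional, has NDOP and NOTOP, and has no nomadic types. In particular, a countable theory with the SB~property is classifiable.
\end{cor}

\begin{proof}
By Theorem~\ref{order}, $T$ is stable and has NOTOP. By Theorem~\ref{strict} it is superstable, and by Theorem~\ref{nomad} it has no nomadic types. It is then nonmultidimensional by Lemma~\ref{multi}, and so has NDOP by Fact~\ref{orth}(1).
\end{proof}

\end{document}
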